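\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage[tbtags]{amsmath}
\newcommand{\md}{\mathrm{d}}
\newcommand{\ab}{\bar{\alpha}}
\newcommand{\Nt}{\tilde{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\pa}{\partial}
\begin{document}

\begin{center}
{\Large Modified constraint algebra in loop quantum gravity\\ and Finsler spacetime}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Corrections from loop quantum gravity change the structure function of the constraint algebra. A spacetime interpretation has so far been available when the structure function obeys additional covariance conditions. We show that these conditions are not needed. For any local structure function, in any dimension and with any matter, gauge transformations act as coordinate transformations on a unique Finsler geometry. It is given by a power series, which converges under a finiteness assumption met by the standard spherically symmetric models, and it is metric exactly when one symmetric tensor of rank three vanishes. We find it in closed form for black holes with inverse triad and holonomy corrections. We also prove that with holonomy corrections no locally constructed metric of any form is covariant and regular at the bifurcation sphere. The construction yields a gauge invariant horizon condition and exact anomaly free couplings to dust and to a scalar field.
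\end{abstract}

In canonical gravity, spacetime has to be inferred from the algebra of the constraints, and loop quantum gravity (LQG) can modify this algebra. Tibrewala \cite{Tib}, reporting on work with Bojowald, Paily and Reyes \cite{BPRT}, showed that coordinate transformations of the usual line element then fail to map solutions to solutions. The classical trapping horizon becomes gauge dependent, and a replacement was found by inspecting the equations of motion. Which geometry, if any, belongs to a modified algebra was left open. Finsler geometry is named in \cite{BPRT} as one candidate.

Later work has concentrated on finding a better metric. The correction can sometimes be absorbed by a redefinition \cite{Tib14,BBBD,BBY}. More generally one takes the structure function as the inverse spatial metric \cite{ABV,BD,AB24,ZLMY,ZC}. The resulting line element is covariant only under extra conditions, given in general form by Bojowald and Duque \cite{BD}. The standard holonomy corrected black hole violates them although its constraints are first class \cite{ABV,BD}, and there is a related no-go theorem for Riemannian interpretations of holonomy corrections \cite{NoGo}. Such models have been left without a spacetime.

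Here we construct that spacetime. Theorem 1 assigns a unique covariant Finsler function to every local surface deformation algebra, with the metrics of \cite{ABV,BD,AB24,ZLMY,ZC} as the quadratic case. This is a converse to the work of Giesel, Schuller, Witte and Wohlfarth \cite{GSWW}, who start from a geometry defined by a hyperbolic polynomial and derive its algebra. Theorem 2 shows that for holonomy corrections the step beyond metric geometry cannot be avoided by a different choice of metric. We then return to the question of horizons, with matter included exactly.

\section{General theory and constraint algebra}

Consider finitely many canonical pairs of tensor densities, matter included, on a space of dimension $d$. Any Gauss constraint is taken to be solved. A \emph{local} function is a smooth function of the fields and of finitely many of their spatial derivatives at a point. The constraint $D[v]=\int v^aD_a$ generates spatial Lie derivatives, and $H[N]=\int NH$ with $H$ a local scalar density. We assume
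\begin{align}
\{H[N],D[v]\}&=-H[v^a\pa_aN]\,,\label{HD}\\
\{H[N_1],H[N_2]\}&=D[Q^{ab}\omega_b(N_1,N_2)]\,,\qquad \omega_b(N_1,N_2)=N_1\pa_bN_2-N_2\pa_bN_1\,,\label{HH}
\end{align}
where $Q^{ab}$ is any local symmetric tensor. It need not be positive or invertible. We also assume that $D_a$ is irreducible: the local functions $\pa_ID_a$, with $I$ a multi-index, have linearly independent differentials.

We write $T\approx0$ if $T$ is a combination, with local coefficients, of the constraints and their spatial derivatives. For local $T$ the expansion
\begin{equation}
\delta_NT:=\{T,H[N]\}=\sum_I(\pa_IN)\,B^IT
\end{equation}
is finite and defines derivations $B^I$. They preserve weak equality because the constraints are first class. Those with $|I|=1$, written $B^a$, describe a tilt of the slice about a point in the sense of Kucha\v{r} \cite{Kuchar}.

Evolution is generated by $H[N]+D[N^a]$. A gauge transformation $\Delta$ is generated by $H[\epsilon]+D[\epsilon^a]$, and invariance of the canonical action requires \cite{PSS,BD}
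\begin{equation}\label{lapse}
\begin{split}
\Delta N&=\dot\epsilon+\epsilon^a\pa_aN-N^a\pa_a\epsilon\,,\\
\Delta N^a&=\dot\epsilon^a+\epsilon^b\pa_bN^a-N^b\pa_b\epsilon^a+Q^{ab}\omega_b(\epsilon,N)\,.
\end{split}
\end{equation}
An object is \emph{covariant} if, on shell, $\Delta$ acts on it as the Lie derivative along $\xi=\epsilon n+\epsilon^a\pa_a$, where $n=(\pa_t-N^a\pa_a)/N$. This is the usual definition \cite{BD}. We apply it to functions of a spacetime point and a covector $p$, for which $\cL_\xi$ is fixed by $\cL_\xi\, p(V)=p([\xi,V])$.

\medskip\noindent\emph{Covariance condition.}
Put $p_\perp=p(n)$, $\pa_\perp=\pa/\pa p_\perp$ and $\pa^a=\pa/\pa p_a$. Let $\Psi$ be a spatial scalar built from local functions, $p_\perp$ and $p_a$. If $\epsilon=0$, then \eqref{lapse} gives $\Delta n=[\xi,n]$, and so $\Delta\Psi=\cL_\xi\Psi$. If $\epsilon^a=0$, define $\eta_I=\pa_I\epsilon-(\epsilon/N)\pa_IN$. Then
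\[
\Delta n=[\xi,n]+Q^{ab}\eta_b\pa_a\,,\qquad [\xi,\pa_a]=-\eta_an+\frac{\epsilon}{N}(\pa_aN^b)\pa_b\,.
\]
Eliminating time derivatives with the equations of motion, we have
\begin{align*}
\Delta\Psi&=\delta_\epsilon\Psi+p(\Delta n)\,\pa_\perp\Psi\,,\\
\cL_\xi\Psi&=\frac{\epsilon}{N}\left(\delta_N\Psi-p_b(\pa_aN^b)\pa^a\Psi\right)+p([\xi,n])\,\pa_\perp\Psi+p([\xi,\pa_a])\,\pa^a\Psi\,.
\end{align*}
The difference is
\begin{equation}\label{master}
\Delta\Psi-\cL_\xi\Psi=\eta_a\cB^a\Psi+\sum_{|I|\geq2}\eta_IB^I\Psi\,,\qquad
\cB^a:=B^a+p_\perp\pa^a+Q^{ab}p_b\pa_\perp\,.
\end{equation}
The $\eta_I$ with $|I|\geq1$ are arbitrary at a point. Call a tensor $T$ \emph{admissible} if $B^IT\approx0$ for all $|I|\geq2$; its spatial transformation law need only hold weakly. Covariance of $\Psi$ then amounts to admissibility together with $\cB^a\Psi\approx0$.

\medskip\noindent\emph{Jacobi identity.}
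That the Jacobi identity removes the higher derivatives of $N$ from $\delta_NQ^{ab}$ was observed by Bojowald, Duque and Shah \cite{BDS}. We give the argument in the form we need. By \eqref{HD} and \eqref{HH},
\[
\{\{H[N_1],H[N_2]\},H[N_3]\}=H[Q^{ab}\omega_b(N_1,N_2)\pa_aN_3]+D[(\delta_{N_3}Q^{ab})\,\omega_b(N_1,N_2)]\,.
\]
The cyclic sum of the first term vanishes because $Q^{ab}$ is symmetric. Hence $\int D_aJ^a=0$, where
\[
J^a=\sum_{\rm cyc}(\delta_{N_3}Q^{ab})\,\omega_b(N_1,N_2)=:\sum_IJ^{aI}\pa_IN_3\,.
\]
As $N_3$ is arbitrary, $\sum_I(-1)^{|I|}\pa_I(J^{aI}D_a)=0$. This is a linear relation among finitely many $\pa_ID_a$. Taking its differential where they vanish and using irreducibility shows that its coefficients vanish there. By Hadamard's lemma they are weakly zero. Working down from the largest $|I|$ gives $J^{aI}\approx0$, so $J^a\approx0$.

Evaluate this at $x=0$ with $N_1=1$ and $N_2=x^b$ near that point. The choice $N_3=x^I$, $|I|\geq2$, gives $B^IQ^{ab}\approx0$. The choice $N_3=x^c$ gives $B^cQ^{ab}\approx B^bQ^{ac}$. Thus $Q^{ab}$ is admissible, and
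\begin{equation}\label{C}
C^{abc}:=B^cQ^{ab}\quad\mbox{is weakly totally symmetric.}
\end{equation}

The Jacobi identity and \eqref{HH} also give, for any local tensor $T$,
\begin{equation}\label{comm}
[\delta_{N_1},\delta_{N_2}]T\approx-\cL_vT\,,\qquad v^a=Q^{ab}\omega_b(N_1,N_2)\,.
\end{equation}
Let $T$ be admissible. By \eqref{HD}, $\delta_NT$ is a tensor when $N$ is transformed as a scalar. At a zero of $N$ it is weakly $(\pa_aN)B^aT$, so $B^aT$ is a tensor. Now take $N_1=x^I$, $|I|\geq2$, and $N_2=x^a$ in \eqref{comm}. At $x=0$ we have $\delta_{N_1}T\approx0$, while $v$ and its first derivatives vanish. What remains is $B^IB^aT\approx0$. Therefore \emph{$B^a$ maps admissible tensors to admissible tensors}.

Next take $N_1=x^a$ and $N_2=x^b$, so that $v^c=Q^{cb}x^a-Q^{ca}x^b$. For a polynomial $\phi=T^{a_1\cdots a_j}p_{a_1}\cdots p_{a_j}$ with admissible $T$, equation \eqref{comm} at $x=0$ reads
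\[
[B^a,B^b]\phi\approx(Q^{bc}p_c\pa^a-Q^{ac}p_c\pa^b)\phi\,.
\]
On the other hand, the definition of $\cB^a$ gives
\[
[\cB^a,\cB^b]=[B^a,B^b]+Q^{ac}p_c\pa^b-Q^{bc}p_c\pa^a+(C^{bca}-C^{acb})p_c\pa_\perp\,.
\]
With \eqref{C} all terms cancel. Hence
\begin{equation}\label{flat}
[\cB^a,\cB^b]\Psi\approx0
\end{equation}
whenever $\Psi$ is a series of such polynomials multiplied by powers of $p_\perp$. The integrability condition for $\cB^a\Psi\approx0$ is thus a consequence of the algebra.

\medskip\noindent\emph{Construction of the geometry.}
A Finsler geometry in its cotangent form is a function $F$ homogeneous of degree one in $p$. We look for it near the conormal of the slice, as a series
\begin{equation}\label{series}
F=\sum_{j\geq0}p_\perp^{1-j}\phi_j\,,\qquad\phi_0=1\,,
\end{equation}
where $\phi_j$ is a homogeneous polynomial of degree $j$ in $p_a$ with local tensor coefficients. The normalization says $F(N\md t)=1$, so the lapse keeps its usual meaning. With $\phi_{-1}=0$,
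\[
\cB^aF=\sum_{j\geq0}p_\perp^{1-j}R^a_j\,,\qquad R^a_j=\pa^a\phi_{j+1}+B^a\phi_j+(2-j)Q^{ab}p_b\,\phi_{j-1}\,.
\]
The contracted equations $p_aR^a_j=0$ are the recursion
\begin{equation}\label{rec}
(j+1)\,\phi_{j+1}=-p_aB^a\phi_j+(j-2)\,Q^{ab}p_ap_b\,\phi_{j-1}\,.
\end{equation}
So there is at most one covariant $F$, up to weak equality.

For existence, define the $\phi_j$ by \eqref{rec}. By induction they are all admissible. We have $\phi_1=0$ and $R^a_0=0$. Suppose $R^a_i\approx0$ for $i<j$. The part of \eqref{flat} of degree $j-1$ in $p_a$, with $\Psi=F$, is then $\pa^aR^b_j\approx\pa^bR^a_j$. Consequently
\[
0=\pa^b(p_aR^a_j)\approx R^b_j+p_a\pa^aR^b_j=(j+1)R^b_j\,.
\]
Thus all $R^a_j$ vanish weakly and $F$ is covariant. The first terms are
\begin{equation}\label{F2}
F^2=p_\perp^2-Q^{ab}p_ap_b+\frac{C^{abc}p_ap_bp_c}{3p_\perp}+\cdots\,.
\end{equation}
If $F^2$ is quadratic, then $C^{abc}\approx0$. Conversely, if $C^{abc}\approx0$, then $p_\perp^2-Q^{ab}p_ap_b$ is covariant by \eqref{master} and equals $F^2$ by uniqueness.

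\medskip\noindent\emph{Convergence.}
Say that the theory is of \emph{finite type} if there are finitely many independent local functions $z$ such that $Q^{ab}$ and $B^az$ are analytic functions of $z$ alone. Then the $\phi_j$ depend on the fields only through $z$, and the $\cB^a$ are analytic vector fields on the space of $(z,p_\perp,p_a)$.

Flow for unit time along $s_a\cB^a$, with $s_a$ small constants, and denote the end point by $(\hat z,\hat p_\perp,\hat p_a)$. To first order $\hat p_a=p_a+s_ap_\perp$. For $p_\perp>0$ the implicit function theorem therefore gives an analytic solution $s_a(z,p)$ of $\hat p_a=0$, vanishing at $p_a=0$. On the constraint surface $(s_a\cB^a)^mF=0$ for all $m\geq1$. By Taylor's formula $F(\hat z,\hat p)=F(z,p)$ as formal series in $s_a$ and $p_a$. Substituting $s_a(z,p)$ gives
\begin{equation}\label{flow}
F(z,p)=F(\hat z,\hat p_\perp,0)=\hat p_\perp\,.
\end{equation}
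The right hand side is analytic, so \eqref{series} converges. We have proved the following.

\medskip\noindent\textbf{Theorem 1.} \emph{Let local constraints obey \eqref{HD} and \eqref{HH}, with $D_a$ irreducible. There is a covariant formal series $F$ of the form \eqref{series}. It is unique up to weak equality and is given by \eqref{rec}. For a theory of finite type it converges, on every solution, in an open cone about $\md t$. Its square is a quadratic form if and only if $C^{abc}\approx0$.}

\medskip
By \eqref{F2}, at the conormal the gradient $\pa F/\pa p$ is $n$ and the Hessian of $F^2/2$ is $\mathrm{diag}(1,-Q^{ab})$. The geometry is therefore of Lorentz--Finsler type where $Q^{ab}$ is positive, and its Hessian degenerates where $\det Q=0$. The Cartan tensor $\frac14\pa^a\pa^b\pa^cF^2$ at $N\md t$ is $\frac12C^{abc}$. The covariance conditions of \cite{BD} are thus the statement that this Cartan tensor vanishes.

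\section{LQG corrections and constraint algebra}

We now specialize to spherical symmetry, where $d=1$. In units with $G=1$ the brackets are $\{K_x(x),E^x(y)\}=2\delta(x,y)$ and $\{K_\varphi(x),E^\varphi(y)\}=\delta(x,y)$. For positive triads define
\[
r=\sqrt{E^x}\,,\qquad\Lambda=E^\varphi/r\,,\qquad K=K_\varphi\,,\qquad u=r'/\Lambda=-\Gamma_\varphi\,.
\]
Inverse triad corrections enter through the positive functions $\alpha(r)$ and $\ab(r)$ of \cite{Tib}. Holonomy corrections replace $K^2$ by a function $f(r,K)=K^2+O(K^4)$, even in $K$ \cite{Tib12,BBR}. The standard choice is $f=\sin^2(\ell K)/\ell^2$, where $\ell$ may depend on $r$. We work where these functions are analytic, use subscripts $r$ and $K$ for partial derivatives, and put
\[
\rho=\frac{\alpha}{\ab}\,,\qquad k=\tfrac12f_K\,,\qquad\beta=k_K\,,\qquad h=\frac{\rho\,(1+f-u^2)}{2r}+\frac{f_r}{2}\,,\qquad\Nt=\ab N\,.
\]
The constraints are
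\begin{equation}\label{model}
H=-\ab r\,(\Lambda h+kK_x-u')\,,\qquad D=r\Lambda\,(K'-uK_x)\,.
\end{equation}
For $f=K^2$ they are those of \cite{Tib}. The term $r\Lambda K'$ makes $D$ irreducible. Varying $H[N]$ gives
\begin{equation}\label{eom}
\begin{aligned}
\delta_Nr&=\Nt k\,,&\qquad \delta_NK&=\frac{\Nt'u}{\Lambda}+\Nt\left[\frac{(1-\rho)u^2}{r}-h\right],\\
\delta_N\Lambda&=\Nt\left[\frac{(\rho-1)k\Lambda}{r}+k_r\Lambda+\beta K_x\right],& \delta_Nu&=\frac{\Nt'k}{\Lambda}+\Nt\left[\frac{(1-\rho)uk}{r}+\frac{\beta D}{r\Lambda^2}\right],
\end{aligned}
\end{equation}
and $\delta_NK_x=(\Nt'/\Lambda)'+(1-\rho)u\Nt'/r$ up to terms proportional to $\Nt$.

Only terms with a differentiated $\Nt$ survive antisymmetrization in $\{H[N_1],H[N_2]\}$. After one integration by parts the coefficient of $\Nt_1\Nt_2'-\Nt_2\Nt_1'$ is
\[
-u\left(\rho k+rk_r+\frac{r\beta K_x}{\Lambda}\right)+\frac{(rk)'}{\Lambda}-(1-\rho)uk=\frac{\beta D}{\Lambda^2}\,.
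\]
So \eqref{HH} holds with the familiar structure function $Q=\ab^2\beta/\Lambda^2$. By \eqref{eom}, on functions of $z=(r,\Lambda,K,u)$,
\begin{equation}\label{Y}
B^x=\frac{\ab}{\Lambda}\,Y\,,\qquad Y=u\,\pa_K+k\,\pa_u\,,\qquad\mbox{and hence}\qquad C^{xxx}=\frac{\ab^3u\beta_K}{\Lambda^3}\,.
\end{equation}
These theories are therefore of finite type. Since $Y$ annihilates $r$ and
\begin{equation}\label{mu}
\mu=u^2-f(r,K)\,,
\end{equation}
both are spacetime scalars by \eqref{master}.

Introduce the frame $e_0=n/\ab$, $e_1=\pa_x/\Lambda$ and a positive function $w(r)$ with $w_r=(\rho-1)w/r$. Let $c=K_x/\Lambda$ and $\psi=e_1\ln(\Nt/w)$. On a vacuum solution the constraints and \eqref{eom} become
\begin{equation}\label{frame}
\begin{gathered}
e_0r=k\,,\quad e_0K=\psi u-h\,,\quad e_0u=\psi k\,,\qquad e_1r=u\,,\quad e_1K=cu\,,\quad e_1u=ck+h\,,\\
{}[we_0,we_1]=w^2\left(\psi e_0-(k_r+\beta c)e_1\right).
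\end{gathered}
\end{equation}
They imply $\md\mu=\rho(1-\mu)\md r/r$, so that $\mu=1-2M/(rw)$ with a constant mass $M$. The static solution is $r=x$, $K=K_x=N^x=0$, $\Lambda=\mu^{-1/2}$, $\Nt=w\sqrt\mu$. We consider two cases, according to whether holonomy corrections are present.

\section*{Case I: $\beta=1$}

Here $f=K^2$ and $C^{xxx}=0$. Theorem 1 returns the metric
\[
g=-N^2\md t^2+\ab^{-2}\Lambda^2(\md x+N^x\md t)^2
\]
on the $t$--$x$ plane, in agreement with \cite{BD,AB24}. As $r$ is a scalar, $\ab^2g$ is covariant too. The line element tested in \cite{Tib} lacks the relative factor $\ab^2$ between its two terms, which is why it fails for $\ab\neq1$. In the gauge $E^x=x^2$, the equation $\dot r=0$ gives $K=-N^x/(\ab N)$. Hence
\[
\ab^{-2}g^{-1}(\md r,\md r)=\mu=\frac{E^x}{(E^\varphi)^2}-\left(\frac{N^x}{\ab N}\right)^2 .
\]
The horizon condition proposed in \cite{Tib} is the vanishing of this scalar.

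\section*{Case II: $\beta\neq1$}

Now $C^{xxx}$ does not vanish, and we compute $F$ from \eqref{flow}. With $p_0=p(e_0)$ and $p_1=p(e_1)$,
\[
\cB^x=\frac{\ab}{\Lambda}\left(Y+p_0\frac{\pa}{\pa p_1}+\beta p_1\frac{\pa}{\pa p_0}\right).
\]
This flow preserves $r$, $\mu$ and $W=up_0-kp_1$. Where $u>0$ we may use $K$ as its parameter, and then $\md(p_1/u)/\md K=W/u^3$. Let $K_*$ be the value at which $p_1$ reaches zero. There $p_\perp=\ab W/u$. In any gauge, therefore,
\begin{equation}\label{Fexact}
F=\frac{\ab\,W}{\sqrt{\mu+f(r,K_*)}}\,,\qquad\int_{K_*}^{K}\frac{\md q}{(\mu+f(r,q))^{3/2}}=\frac{p_1}{uW}\,.
\end{equation}
For the standard $f$ we have $\beta=\cos2\ell K$, the flow of $Y$ is that of a pendulum, and the integral is elliptic. On the static solution the expansion is
\[
\frac{F^2}{\ab^2}=\frac{p_t^2}{w^2\mu}-\mu p_r^2+\frac{\ell^2w^2\mu^4}{3}\,\frac{p_r^4}{p_t^2}+\cdots\,.
\]
The geometry depends on $\ell$ even though the static canonical fields do not.

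One might still hope for a covariant metric with a different normal, or one that depends on higher derivatives of the fields. We now exclude this. Call a sphere $S$ with $K=u=0$ a \emph{bifurcation sphere}; the two branches of $\mu=0$ cross there.

Solutions containing such a sphere exist for any radius $r_0$. Take $\Lambda=1$ and $K=K_x=0$, and solve the remaining constraint $r''=\rho(1-r'^2)/(2r)$ with $r(0)=r_0$, $r'(0)=0$. For $N=1$, $N^x=0$ the evolution equations form a first order analytic system for $(r,\Lambda,K,u,K_x)$, which preserves $u=r'/\Lambda$ and the constraints. The Cauchy--Kovalevskaya theorem gives a solution near $S$.

On any smooth vacuum solution define
\[
X=w\,(ue_0-ke_1)\,,\qquad\lambda=w\,(h+ck-\psi u)\,.
\]
Direct use of \eqref{frame} gives
\begin{equation}\label{X}
Xr=0\,,\quad XK=-\lambda u\,,\quad Xu=-\lambda k\,,\quad[X,e_1]=-\lambda e_0\,,\quad[X,e_0]=-\lambda\beta e_1\,.
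\end{equation}
The gauge transformation with $\xi=X$ has $\epsilon=wu/\ab$, so $\ab\eta_x/\Lambda=\Nt e_1(wu/\Nt)=\lambda$. Apply \eqref{master} to $\Psi=r,K,u,p_1,p_0$ and compare with \eqref{X}. In each case $\Delta\Psi=0$. Hence $r$, $K$, $u$, $\Lambda$, $N$ and $N^x$ are unchanged. So is $K_x$ wherever $u\neq0$, because $\Delta D=0$.

At $S$ we have $e_1u=-e_0K=h=\rho/(2r)>0$ and $e_0u=e_1K=0$. So $(K,u)$ are spacetime coordinates near $S$, and $\Delta K_x=0$ throughout a neighbourhood by continuity. Any covariant object built locally from the fields, lapse and shift is thus invariant under $X$. Moreover $\lambda\neq0$ near $S$, and in these coordinates $X=-\lambda Y$, with $r$ a smooth function of $(K,u)$.

Let $g$ be a symmetric tensor with $\cL_Xg=0$ and components $g_{ij}=g(e_i,e_j)$. By \eqref{X},
\[
Yg_{11}=2g_{01}\,,\qquad Yg_{01}=g_{00}+\beta g_{11}\,,\qquad Yg_{00}=2\beta g_{01}\,.
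\]
Since $Y$ vanishes at $S$, we have $g_{01}=0$ and $g_{00}=-g_{11}$ there. The combination $Z=g_{00}+2g_{01}+g_{11}$ obeys
\begin{equation}\label{res}
(Y-2)Z=2(\beta-1)(g_{01}+g_{11})\,.
\end{equation}
Write $\beta=1+\beta_m(r)K^{2m}+O(K^{2m+2})$ with $m\geq1$, and put $\zeta_\pm=u\pm K$. Then
\[
Y=\zeta_+\frac{\pa}{\pa\zeta_+}-\zeta_-\frac{\pa}{\pa\zeta_-}+O(K^{2m+1})\,\pa_u\,.
\]
Suppose $g$ is of class $C^{2m}$, and expand \eqref{res} about $S$ to order $2m$. The last term of $Y$ does not contribute. The monomial $\zeta_+^{m+1}\zeta_-^{m-1}$ has eigenvalue $2$ under the linear part of $Y$, so it is absent from the left hand side. Its coefficient on the right hand side must then vanish:
\[
(-1)^{m-1}\,2^{1-2m}\binom{2m}{m+1}\,\beta_m\,g_{11}\Big|_S=0\,.
\]
If $\beta_m\neq0$ at $S$, all components of $g$ vanish there. This proves our second result.

\medskip\noindent\textbf{Theorem 2.} \emph{Let a smooth vacuum solution of \eqref{model} contain a bifurcation sphere $S$ at which $\beta_m\neq0$. Then no $C^{2m}$ metric on the $t$--$x$ plane near $S$, of any signature, is invariant under $X$. In particular, no such metric constructed from the canonical fields, lapse, shift and finitely many of their derivatives is covariant.}

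\medskip
For the standard holonomy correction $m=1$ and $\beta_1=-2\ell^2$, so $C^2$ metrics are excluded for every mass and every $\ell\neq0$. The obstruction sits where $\beta=1$ and is unrelated to zeros of the structure function. The function $F$, in contrast, is analytic and of Lorentz--Finsler type at $S$ by Theorem 1.

\section{Matter and horizons}

Add a canonical pair $\{\chi(x),P(y)\}=\delta(x,y)$, which contributes $P\chi'$ to $D$ and a density $H_{\rm m}(z,\chi,\chi',P)$ to $H$. The gravitational variables drop out of $\{H_{\rm m}[N_1],H_{\rm m}[N_2]\}$, since $H_{\rm m}$ contains neither $K_x$ nor derivatives of $K$ or $E^\varphi$. The cross terms with \eqref{model} give $\int\omega_x(N_1,N_2)\,(\ab/\Lambda)YH_{\rm m}$. The total constraints therefore obey \eqref{HH}, off shell and with the same $Q$, if
\begin{equation}\label{matter}
\frac{\ab}{\Lambda}\,YH_{\rm m}+\frac{\pa H_{\rm m}}{\pa P}\frac{\pa H_{\rm m}}{\pa\chi'}=QP\chi'\,.
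\end{equation}
Such matter adds no $N'$ terms to \eqref{eom}. So \eqref{Y} and \eqref{Fexact} remain valid, and $\mu$ remains a scalar. The no-go result of \cite{BBR} for matter with holonomy corrections assumes that $H_{\rm m}$ contains no derivatives of the triad, whereas we allow it to depend on $u$. In contrast to \cite{AB21}, the gravitational constraint is left unchanged.

\medskip\noindent\emph{Dust.}
Let $p_\perp=\mathcal{E}(z,p_x)$ solve $F=1$. For $d=1$ the recursion \eqref{rec} says that $\cB^xF=0$ identically, so the convergence proof also holds off shell. Implicit differentiation turns $\cB^xF=0$ into $B^x\mathcal{E}+\mathcal{E}\,\pa\mathcal{E}/\pa p_x=Qp_x$. Hence
\[
H_{\rm m}=P\,\mathcal{E}(z,\chi')
\]
solves \eqref{matter}. The equation of motion of $\chi$ is $F(\md\chi)=1$, the Hamilton--Jacobi equation for the geodesics of $F$. Thus $F$ is the geometry measured by these freely falling clocks, with their backreaction included.

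\medskip\noindent\emph{Scalar field.}
Take the standard $f$ and put $K_0=-\pi/(2\ell)$. For $u>0$ and $K_0<K<0$ define
\[
y_1=u\int_{K_0}^K\frac{\md q}{(\mu+f(r,q))^{3/2}}\,,\qquad y_2=2u-\mu y_1\,.
\]
The integral is regular because $\mu+f(r,q)\geq u^2$ on its range. We restrict to the open set $y_2>0$, which contains all points of this range with $\mu\leq0$.

Differentiation gives $uYy_1-ky_1=1$. Together with $Y^2u=\beta u$, this implies $Y^2y_i=\beta y_i$. So $v_i=Yy_i/y_i$ obey $Yv_i=\beta-v_i^2$, and $v_1-v_2=2A$ with $A=1/(y_1y_2)$. Setting $b=(v_1+v_2)/2$ we get
\[
YA=-2bA\,,\qquad Yb+b^2+A^2=\beta\,.
\]
These are precisely the conditions for
\[
H_{\rm m}=\frac{\ab}{\Lambda}\left[\frac A2\left(\frac{P^2}{r^2}+r^2\chi'^2\right)+bP\chi'\right]+\Lambda r^2U(\chi)
\]
to solve \eqref{matter}, for any potential $U$. As $\ell\to0$ we have $y_1\to1/(u-K)$ and $y_2\to u-K$. Then $A\to1$ and $b\to0$, which for $\ab=1$ is minimal coupling.

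On a given gravitational field the equation for $\chi$ has principal part $(e_0-be_1)^2-A^2e_1^2$. Its characteristic directions $e_0-v_ie_1$ are real and distinct, including where $\beta<0$. Along them the radius changes at the rates
\begin{equation}\label{exp}
(e_0-v_1e_1)r=-\frac1{y_1}\,,\qquad(e_0-v_2e_1)r=\frac{\mu}{y_2}\,.
\end{equation}

\medskip\noindent\emph{Horizon.}
By \eqref{exp} the ingoing rays converge, and the outgoing rays are marginally trapped \cite{Hayward} exactly when $\mu=0$, that is,
\begin{equation}\label{hor}
\Gamma_\varphi^2=f\big(\sqrt{E^x},K_\varphi\big)\,.
\end{equation}
Since $\mu$ is a scalar, this condition is gauge invariant for all $\alpha$, $\ab$ and $f$, in vacuum and with any matter obeying \eqref{matter}. It reduces to the proposal of \cite{Tib} in Case I. In Case II that proposal would read $u^2=k^2$, while the line element built from $Q$ would give $\beta u^2=k^2$. Both depend on the slicing, since $Y(u^2-k^2)=2uk(1-\beta)$ and $Y(\beta u^2-k^2)=\beta_Ku^3$.

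\section{Implications and conclusions}

A modified structure function does not break the link between gauge transformations and coordinate transformations. It changes the geometry on which they act, and the constraints determine that geometry uniquely. For inverse triad corrections it is metric. For the holonomy corrections \eqref{model} it is not, and no covariant local metric can replace it on the eternal black hole. The covariance conditions of \cite{BD,AB24,ZLMY} remain the right test for whether the structure function defines a metric, but a model that fails them still has a spacetime.

The sign of $\beta$, often read as the signature \cite{BBR,BBY}, is not a property of a spacetime point in the standard model. For $\mu>0$ the flow of $Y$, which tilts the slice at a fixed point, passes through all values of $K$. The scalar field above also shows that $\beta<0$ does not force matter equations to be elliptic.

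A surface gravity can be defined without a metric. By \eqref{X} the linearization of $X$ at $S$ has eigenvalues $\pm\kappa$, where $\kappa=\rho w/(2r)=\rho w^2/(4M)$. For $\ab=1$ and $w\to1$ at infinity, $\hbar\kappa/2\pi$ is the temperature found in \cite{Tib}. On the horizon $M=rw/2$, and so
\[
\md M=\frac{\kappa}{8\pi}\,\md(4\pi r^2)
\]
for all the corrections considered. The first law keeps its classical form in terms of the area.

Our results have the following limits. Without the finite type assumption, $F$ is only a formal series. With it, $F$ is defined in a cone about the conormal and need not extend to a light cone. The light cones of the scalar field involve a choice of $K_0$ and are defined only on the stated domain, which excludes $S$. In spherical symmetry the algebra determines the geometry of the $t$--$x$ plane only. Finally, we have worked with effective constraints, and we have not shown that the horizon \eqref{hor} carries the state counting used in LQG entropy calculations.

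\end{document}
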